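\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Obs}{\mathcal A}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\title[Euler characteristics of character varieties]
{Euler characteristics and Lefschetz numbers of generic character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

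\begin{document}

\begin{abstract}
Hausel, Letellier and Rodriguez-Villegas computed the $E$-polynomials of the generic $\GL_n$-character varieties of a punctured surface. They deduced a formula for the Euler characteristic in positive genus, but not in genus zero, where the poles of their generating function cancel in a complicated way.

We carry out this cancellation. The Euler characteristics in genus zero, for all ranks and all semisimple types, are given by one system of functional equations that contains no limit and no sum over partitions. For regular semisimple classes we solve the system in closed form, and we identify the result with a characteristic number of the generalised Kummer variety of dimension $2n-2$.

The same closed formula gives the Lefschetz number of every mapping class of a closed surface on the twisted $\GL_n(\C)$-character variety. This is the complex counterpart of the formulae of Frohman and Boden--Nicas for $\mathrm{SU}(n)$.
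\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{character variety} of a sphere with $k$ punctures parametrises the solutions of $A_1\cdots A_k=1$ in prescribed conjugacy classes of $\GL_n(\C)$, up to simultaneous conjugation. For generic semisimple classes it is smooth. We denote it by $\M_\nu$, where the type $\nu$ records the multiplicities of the eigenvalues. The affine cubic surface of Fricke, with $n=2$ and $k=4$, is the classical example.

T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas~\cite{hlrv} expressed the $E$-polynomials of these varieties, and of their analogues in every genus, by the logarithm of a sum over all partitions. The Euler characteristic is the value at $q=1$. In positive genus the summands are regular at this point, and~\cite[\S5.3]{hlrv} contains a closed formula for the Euler characteristic of the quotient by the torus of rank one local systems. In genus zero the summand of a partition of $n$ has a pole of order $2n$, of which only a double pole survives in the logarithm. For this case~\cite{hlrv} gives no formula, but lists the first values for regular semisimple classes.

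Since then A.~Mellit has determined the Betti numbers~\cite{mellit-punct}, again by a sum over partitions with poles, and has constructed cell decompositions~\cite{mellit-cell}. For regular classes and any reductive group, M.~Kamgarpour, G.~Nam, B.~Whitbread and S.~Giannini~\cite{knwg} write the Euler characteristic as a derivative at $q=1$, of order twice the rank, of a sum over characters. These results allow one to compute any single case. As far as we know, the limit has not been evaluated in general.

Our first result, Theorem~\ref{thm:main}, evaluates it for all types. The Euler characteristics are read off from the solution of an explicit system of functional equations, as in M.~Reineke's description of the Euler characteristics of quiver moduli~\cite{reineke}. For arbitrary types this system is a recursion, and we do not solve it in closed form. For regular semisimple classes we do (Theorem~\ref{thm:closed} and Corollary~\ref{cor:regular}). The answer involves only binomial coefficients and Bernoulli numbers, and it has the geometric form
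\begin{gather}
\label{eq:intro}
\chi(\M_{(1^n),\dots,(1^n)})=(-1)^{n-1}\frac{n!^k}{n^4}\int_{K_n}\left(\frac{e^{\delta}}{\td(K_n)}\right)^{(k-2)/2}.
\end{gather}
Here $K_n$ is the generalised Kummer variety of dimension $2n-2$, and $\delta$ is the first Chern class of its tautological bundle.

A second problem leads to the same limit. A mapping class of a closed surface acts on the twisted character varieties of that surface. For $\mathrm{SU}(n)$ its Lefschetz numbers are Casson-type invariants. C.~Frohman~\cite{frohman} showed how to compute them from the Alexander polynomial, and H.~Boden and A.~Nicas~\cite{bn} found universal formulae. For the complex group, the case of the identity is in~\cite{hrv}. Theorem~\ref{thm:lefschetz} gives a closed formula for every mapping class and every rank.

The idea of the proofs is to regard the sums over partitions as integrals over Hilbert schemes of points. These integrals are multiplicative in the surface. Their logarithms therefore have only double poles, and mean values become multiplicative in the limit. Exact identities for adding and removing boxes then turn into equations for one Laurent series. This last step is the method of N.~Nekrasov's Dyson--Schwinger equations~\cite{nekrasov,bgg}.

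The article is organised as follows. Section~\ref{sec:prel} fixes the notation and proves a residue formula for ribbons. Section~\ref{sec:char} recalls what we need about character varieties. Section~\ref{sec:hilb} treats Hilbert schemes and Kummer varieties, and Section~\ref{sec:limit} the passage to the limit. The last section contains the main theorems and some explicit values.

\section{Preliminaries}
\label{sec:prel}

\subsection{Formal series}

Throughout, $R$ is a commutative $\Q$-algebra, $t$ is a counting variable, and $D:=t\,\partial/\partial t$. For $f\in R((u))$ we write $\Res f$ for the coefficient of $u^{-1}$, $[f]_-$ for the sum of the terms with negative exponent, and $f'$ for the derivative. For $\psi\in R[[u]]$ we set
\begin{gather*}
(\psi*f)(u):=\Res_w\psi(u-w)f(w)\in R[[u]],
\end{gather*}
so that $\psi*f'=(\psi*f)'$. These operations are applied coefficientwise to series in further variables. We shall often meet
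\begin{gather*}
S(u):=\frac{\sinh(u/2)}{u/2},\qquad \log S(u)=\sum_{m\ge1}\frac{B_{2m}}{2m\,(2m)!}u^{2m}.
\end{gather*}

The plethystic logarithm is $\Log f:=\sum_{d\ge1}\frac{\mu(d)}{d}\log f^{(d)}$. Here $\mu$ is the M\"obius function, and $f^{(d)}$ arises from $f$ by raising every variable to the power $d$.

\subsection{Partitions}

We use the conventions of~\cite{macdonald}. A box of a partition $\lambda$ has an arm length $a$, a leg length $l$, a hook length $h=a+l+1$ and a content $c$. We have $\sum_\square(a-l)=\sum_\square c$. The product of the hook lengths is $H_\lambda$. For an indeterminate $\theta$,
\begin{gather}
\label{eq:hooks}
\sum_\square(\theta^h+\theta^{-h})=\sum_\square(\theta^c+\theta^{-c})+(\theta-2+\theta^{-1})\sum_{\square,\square'}\theta^{c-c'}.
\end{gather}
Both sides are the character of a tangent space to the Hilbert scheme of $\C^2$; see~\cite[\S5.2]{nakajima}.

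Following S.~Kerov~\cite{kerov}, we encode $\lambda$ by a rational function. With a further variable $\eps$, put
\begin{gather*}
Y_\lambda(u):=u\prod_{\square\in\lambda}\left(1-\frac{\eps^2}{(u-\eps c)^2}\right),\qquad
Y_{\lambda,j}(u):=\prod_{i=0}^{j-1}Y_\lambda(u+i\eps).
\end{gather*}
We always expand these functions in $\Q((u))[[\eps]]$. Then $\Res$ is the sum of the residues at all poles.

\subsection{A lemma on ribbons}

A \emph{$j$-ribbon} is a border strip with $j$ boxes. Its contents are consecutive integers, of which we call the smallest $c_0$. Its sign is $\sgn:=(-1)^{r-1}$, where $r$ is the number of its rows. For $f=1$ the first formula below is Frobenius' character formula in the form used by P.~Biane~\cite{biane}.

\begin{lem}
\label{lem:ribbon}
For $f\in R[[u,\eps]]$ we have
\begin{align*}
\Res fY_{\lambda,j}&=-j\eps^{j+1}\sum_{\rho\subset\lambda}\sgn\cdot\frac{H_\lambda}{H_\rho}f(\eps c_0),\\
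\Res f/Y_{\lambda,j}&=j\eps^{1-j}\sum_{\rho\supset\lambda}\sgn\cdot\frac{H_\lambda}{H_\rho}f(\eps c_0),
\end{align*}
where $\rho$ runs over the partitions that differ from $\lambda$ by a $j$-ribbon.
\end{lem}

\begin{proof}
We show that the poles are simple and compute the residues. By homogeneity we may do so for $\eps=1$. Let $N$ exceed the length of $\lambda$ by at least $j$, and put $l_i:=\lambda_i-i$ for $1\le i\le N$. Write $(x)_j=x(x+1)\cdots(x+j-1)$. The products defining $Y_{\lambda,j}$ telescope, which gives the first of the formulae
\begin{gather*}
Y_{\lambda,j}=(u+N)_j\prod_{i}\frac{u-l_i-1}{u-l_i+j-1},\qquad
H_\lambda=\frac{\prod_i(l_i+N)!}{\prod_{i<i'}(l_i-l_{i'})};
\end{gather*}
the second is classical. The poles of $Y_{\lambda,j}$ lie at the points $l_i-j+1$, with residues
\begin{gather*}
-j\,(l_i+N-j+1)_j\prod_{i'\ne i}\frac{l_i-j-l_{i'}}{l_i-l_{i'}}.
\end{gather*}
This number vanishes unless replacing $l_i$ by $l_i-j$ removes a ribbon. In that case the ribbon has $c_0=l_i-j+1$, and the number equals $-j\sgn\cdot H_\lambda/H_\rho$.

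By the choice of $N$, the factor $(u+N)_j$ cancels against the denominators of the last $j$ rows. So the poles of $1/Y_{\lambda,j}$ lie at the points $l_i+1$, with residues
\begin{gather*}
\frac{j}{(l_i+N+1)_j}\prod_{i'\ne i}\frac{l_i+j-l_{i'}}{l_i-l_{i'}}.
\end{gather*}
This vanishes unless replacing $l_i$ by $l_i+j$ adds a ribbon. Then $c_0=l_i+1$, and the residue is $j\sgn\cdot H_\lambda/H_\rho$.
\end{proof}

\section{Character varieties}
\label{sec:char}

\subsection{The punctured sphere}

Let $k\ge1$, and let $\nu=(\nu^1,\dots,\nu^k)$ be a tuple of partitions of $n$. Choose semisimple classes $\mathcal C_i\subset\GL_n(\C)$ whose eigenvalues have the multiplicities $\nu^i$. They are \emph{generic} if the product of all $kn$ eigenvalues is $1$, while for $0<m<n$ no choice of $m$ eigenvalues from each class has product $1$. For generic classes we set
\begin{gather*}
\M_\nu:=\{(A_1,\dots,A_k)\in\mathcal C_1\times\dots\times\mathcal C_k: A_1\cdots A_k=1\}/\!/\GL_n(\C).
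\end{gather*}

Let $X_i=(x_{i1},x_{i2},\dots)$, $1\le i\le k$, be alphabets with power sums $p^{(i)}_j$, and put $X^\nu:=\prod_{i,r}x_{ir}^{\nu^i_r}$. We denote by $s_\lambda(P_j)$ the Schur function in which the $j$-th power sum is replaced by $P_j$.

\begin{prop}[{\cite[Theorem 1.2.3]{hlrv}}]
\label{prop:hlrv}
Let
\begin{gather*}
\Omega:=\sum_\lambda q^{|\lambda|}\Bigl(\prod_\square q^{-l}(1-q^h)\Bigr)^{k-2}\prod_{i=1}^k s_\lambda\Bigl(\frac{p_j^{(i)}}{1-q^j}\Bigr).
\end{gather*}
Up to a power of $q$, the $E$-polynomial of $\M_\nu$ is the coefficient of $X^\nu$ in $(1-q)^2\Log\Omega$.
\end{prop}

We have inserted here the usual expression of the Macdonald polynomials at $(q,q^{-1})$ by Schur functions. The value of the $E$-polynomial at $q=1$ is $\chi(\M_\nu)$.

\subsection{Closed surfaces}

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, let $\zeta$ be a primitive $n$-th root of unity, and set
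\begin{gather*}
\mathcal N_n:=\Bigl\{(A_i,B_i)\in\GL_n(\C)^{2g}:\prod_{i=1}^g[A_i,B_i]=\zeta\Bigr\}/\!/\GL_n(\C).
\end{gather*}
This is a smooth variety of dimension $2d_n$, where $d_n=(g-1)n^2+1$. An orientation preserving diffeomorphism $\gamma$ of $\Sigma$ that fixes a disc acts on $\mathcal N_n$. Its Lefschetz number is
\begin{gather*}
L_n(\gamma):=\sum_i(-1)^i\tr\bigl(\gamma\mid \mathrm H^i(\mathcal N_n,\Q)\bigr).
\end{gather*}

Put $N_\lambda(x):=\prod_\square(q^a-xz^{l+1})(q^{a+1}-x^{-1}z^l)$, and define $\mathbb H_n$ by
\begin{gather}
\label{eq:mellit}
\sum_{n\ge1}\mathbb H_n(q,z,\alpha)t^n=(q-1)(1-z)\Log\sum_\lambda t^{|\lambda|}\frac{\prod_{i=1}^gN_\lambda(\alpha_i^{-1})}{N_\lambda(1)}.
\end{gather}
We use the following theorem of O.~Schiffmann~\cite{schiffmann} and Mellit~\cite{mellit-closed}. The function $\mathbb H_n$ is a Laurent polynomial. For a curve of genus $g$ over a field $\mathbb F_q$ of large characteristic, with Frobenius eigenvalues $\alpha_i$ and $q/\alpha_i$, the moduli space of stable Higgs bundles of rank $n$ and coprime degree has $q^{d_n}\mathbb H_n(q,1,\alpha)$ points. As a function of the eigenvalues, this count is a regular class function on $\mathrm{GSp}_{2g}$.

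\begin{lem}
\label{lem:lef}
If $\gamma$ has the eigenvalues $e_1^{\pm1},\dots,e_g^{\pm1}$ on $\mathrm H^1(\Sigma)$, then $L_n(\gamma)=\mathbb H_n(1,1,e)$.
\end{lem}

\begin{proof}
Non-abelian Hodge theory identifies $\mathcal N_n$ topologically with the Higgs moduli space. By E.~Markman's theorem~\cite{markman}, its cohomology is generated by the first cohomology of the Jacobian and by the K\"unneth components of the characteristic classes of the universal projective bundle. These classes are canonical. So the cohomology is a quotient, equivariant for the mapping class group, of a free graded commutative algebra on copies of $\mathrm H^1(\Sigma)$ in odd degrees and of $\Q$ in even degrees. The kernel is stable under $\Sp_{2g}(\Z)$, hence under the algebraic group $\Sp_{2g}$. Thus
\begin{gather*}
P(s,\gamma):=\sum_i(-s)^i\tr(\gamma\mid\mathrm H^i(\mathcal N_n))
\end{gather*}
is defined for all $\gamma\in\Sp_{2g}$.

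Take a family of pointed curves with Zariski dense monodromy in $\Sp_{2g}$, and spread it out over a normal scheme of finite type over $\Z$. After shrinking the base, the $\ell$-adic cohomology of the Higgs moduli spaces is lisse and commutes with base change. At a closed point with residue field $\mathbb F_q$, write the Frobenius on the first cohomology of the curve as $q^{1/2}\gamma$ with $\gamma\in\Sp_{2g}$. It acts as $q^{i/2}\gamma$ on the generators of degree $i$, hence on all of $\mathrm H^i$. The trace formula and Poincar\'e duality give
\begin{gather*}
q^{2d_n}P(q^{-1/2},\gamma)=q^{d_n}\mathbb H_n(q,1,q^{1/2}e),
\end{gather*}
since $\gamma$ and $\gamma^{-1}$ have the same traces. Both sides are regular class functions of $q^{1/2}\gamma\in\mathrm{GSp}_{2g}$. The Frobenius classes are Zariski dense by Chebotarev's theorem, so the equation holds identically. Now put $q^{1/2}=1$.
\end{proof}

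\section{Hilbert schemes and generalised Kummer varieties}
\label{sec:hilb}

\subsection{The order of the pole}

Let $\psi,\vartheta\in uR[[u]]$, with $\psi$ even. We consider
\begin{gather*}
Z_{\psi,\vartheta}(t):=\sum_\lambda t^{|\lambda|}\prod_{\square\in\lambda}\frac{\exp\bigl(\psi(\eps h)+\vartheta(\eps c)\bigr)}{(\eps h)^2}\in R((\eps))[[t]].
\end{gather*}
For a vector bundle with Chern roots $x_i$ put $\Psi:=\exp\bigl(\frac12\sum\psi(x_i)\bigr)$ and $\Theta:=\exp\bigl(\sum\vartheta(x_i)\bigr)$.

Let $X$ be a smooth projective surface. On its Hilbert scheme $X^{[n]}$ we have the class $\delta:=c_1(\mathcal O^{[n]})$. A divisor class $\alpha$ on $X$ induces a class $\alpha^{[n]}$, and $c_1(L^{[n]})=c_1(L)^{[n]}+\delta$ for a line bundle $L$. Set
\begin{gather*}
N_X(\alpha):=\log\sum_{n\ge0}t^n\int_{X^{[n]}}\Psi(T_{X^{[n]}})\,\Theta(\mathcal O^{[n]})\exp(\alpha^{[n]}).
\end{gather*}

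Statements like the next one are familiar from the equivariant form of the universality theorem of~\cite{egl}; see for instance~\cite[\S3]{wangzhou}. We include a short proof.

\begin{prop}
\label{prop:pole}
The series $\eps^2\log Z_{\psi,\vartheta}$ lies in $R[[\eps,t]]$. Let $\sum f_nt^n$ be its value at $\eps=0$, and let $\alpha_1,\alpha_2$ be the classes of the two rulings of $X=\mathbb P^1\times\mathbb P^1$. Then
\begin{gather*}
\partial_x\partial_yN_X(x\alpha_1+y\alpha_2)\big|_{x=y=0}=\sum_{n\ge1}(-1)^{n-1}n^2f_nt^n.
\end{gather*}
\end{prop}

\begin{proof}
Let a two-dimensional torus act on $\C^2$ with tangent weights $w_1,w_2$. Let $Z(t;w_1,w_2)$ be the generating series of the equivariant integrals of $\Psi(T)\Theta(\mathcal O^{[n]})$ over $(\C^2)^{[n]}$, defined by localisation. For $(w_1,w_2)=(\eps,-\eps)$, the tangent weights at the fixed point $\lambda$ are $\pm\eps h$, and the weights of $\mathcal O^{[n]}$ are $\eps c$, for a suitable labelling of the fixed points. Hence
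\begin{gather*}
Z(t;\eps,-\eps)=Z_{\psi,\vartheta}(-t).
\end{gather*}

Extend the action to $X$. Lift $\alpha_i$ so that it restricts to $w_i$ at the fixed points with $i$-th coordinate $0$, and to zero at the other two. Localisation shows that the equivariant version of $N_X(\alpha)$ is
\begin{gather*}
\sum_{P}\log Z\bigl(te^{\alpha|_P};w_1^P,w_2^P\bigr),
\end{gather*}
where $P$ runs over the four fixed points and $w_i^P$ are their tangent weights. Only the term of $P=(0,0)$ depends on both $x$ and $y$. The mixed derivative at $x=y=0$ is therefore
\begin{gather*}
w_1w_2\,D^2\log Z(t;w_1,w_2).
\end{gather*}
Since $X^{[n]}$ is compact, this is a power series in $w_1,w_2,t$, and its value at $w=0$ is the non-equivariant derivative. Both claims follow on putting $(w_1,w_2)=(\eps,-\eps)$.
\end{proof}

\begin{defn}
For $\vartheta=\beta u$ with $\beta\in\Q$, we write $f_n(\psi,\beta)$ for the coefficient $f_n$.
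\end{defn}

\subsection{Generalised Kummer varieties}

Let $A$ be an abelian surface, and let $K_n\subset A^{[n]}$ be the zero fibre of the summation map. The restrictions of $\delta$ and $\alpha^{[n]}$ to $K_n$ are denoted by the same symbols.

\begin{prop}
\label{prop:kummer}
We have
\begin{gather*}
f_n(\psi,\beta)=\frac{(-1)^{n-1}}{n^4}\int_{K_n}\Psi(T_{K_n})\,e^{\beta\delta}.
\end{gather*}
\end{prop}

\begin{proof}
There are series $U_1,\dots,U_4\in tR[[t]]$, depending only on $\psi$ and $\beta$, such that
\begin{gather*}
N_X(\alpha)=U_1\,\alpha^2/2+U_2\,\alpha\,c_1(X)+U_3\,c_1(X)^2+U_4\,c_2(X)
\end{gather*}
for all $X$ and all rational divisor classes $\alpha$. For $\beta=0$ this is~\cite[Theorem 2]{nieper}. For $\beta\neq0$ it is~\cite[Theorem 4.2]{egl}, applied to $\exp(\beta c_1(L^{[n]}))$, together with the fact that both sides are polynomial in $\alpha$. By Proposition~\ref{prop:pole}, $[t^n]U_1=(-1)^{n-1}n^2f_n$.

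The translation map $A\times K_n\to A^{[n]}$ is \'etale of degree $n^4$. It pulls $\delta$ back to $\delta$, and $\alpha^{[n]}$ back to $n\alpha+\alpha^{[n]}$; for the latter see~\cite[\S4.3]{nieper}. With $y:=\alpha^2/2$ we obtain
\begin{gather*}
n^4\,[t^n]\exp(yU_1)=n^2y\int_{K_n}\Psi(T_{K_n})\exp(\beta\delta+\alpha^{[n]}).
\end{gather*}
Take $\alpha$ ample, replace it by $s\alpha$, and compare the coefficients of $s^2$.
\end{proof}

\section{Limits of sums over partitions}
\label{sec:limit}

\subsection{Observables and potentials}

Let $\Obs_R:=R[[\eps,O_0,O_1,\dots]]$. We give $\eps$ the weight $1$ and $O_m$ the weight $m+2$. An element $P\in\Obs_R$ is called an \emph{observable}. Its value $P(\lambda)\in R[[\eps]]$ at a partition is defined by
\begin{gather*}
O_m(\lambda):=\eps^2\sum_{\square\in\lambda}(\eps c)^m.
\end{gather*}
A term of weight $w$ takes values in $R\eps^w$.

\begin{defn}
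A \emph{potential} is an observable $I$ all of whose terms have weight at least three. We set
\begin{gather*}
w_I(\lambda):=\frac{t^{|\lambda|}e^{I(\lambda)/\eps^2}}{\eps^{2|\lambda|}H_\lambda^2},\qquad
Z_I:=\sum_\lambda w_I(\lambda),\qquad
\mean P_I:=Z_I^{-1}\sum_\lambda w_I(\lambda)P(\lambda).
\end{gather*}
\end{defn}

If all terms of $P$ have weight at least $w$, then $[t^n]\mean P_I$ is divisible by $\eps^{w-2n}$. This ensures that the infinite sums below converge coefficientwise.

\begin{prop}
\label{prop:factor}
The series $\eps^2\log Z_I$ and $\mean P_I$ lie in $R[[\eps,t]]$, and $P\mapsto\mean P_I|_{\eps=0}$ is a ring homomorphism.
\end{prop}

\begin{proof}
Consider joint cumulants with respect to $\mean\cdot_0$. Apply Proposition~\ref{prop:pole} with $\psi=0$ and with indeterminate coefficients of $\vartheta$. Differentiating by these coefficients, and by $\log t$ for $O_0$, shows that a cumulant of $r$ of the $O_m$ is divisible by $\eps^{2r-2}$.

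The same then holds for $r$ arbitrary observables. Indeed, by the Leonov--Shiryaev formula~\cite{ls}, a cumulant of $r$ monomials is a sum of products of cumulants of their factors. The products are indexed by the set partitions of the factors that connect all $r$ monomials. The blocks $B$ of such a partition satisfy $\sum(|B|-1)\ge r-1$.

Let $s_1^2=s_2^2=0$ and $\tilde I:=I+s_1P_1+s_2P_2$. Expanding into cumulants, we see that $\eps^2\log\mean{\exp(\tilde I/\eps^2)}_0$ is regular at $\eps=0$. Its coefficients of $1$, $s_1$ and $s_1s_2$ are
\begin{gather*}
\eps^2\log(Z_I/Z_0),\qquad\mean{P_1}_I,\qquad\eps^{-2}\bigl(\mean{P_1P_2}_I-\mean{P_1}_I\mean{P_2}_I\bigr).
\end{gather*}
As $\eps^2\log Z_0=t$, the proposition follows.
\end{proof}

We call $\mean P_I|_{\eps=0}$ the \emph{limit} of $P$. It is obtained by substituting $0$ for $\eps$, and the limit $o_m\in tR[[t]]$ of $O_m$ for $O_m$. The order of $o_m$ in $t$ is at least $1+m/2$. If $F_I$ denotes the value of $\eps^2\log Z_I$ at $\eps=0$, then $o_0=DF_I$.

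All this applies with $R((u))$ in place of $R$. Expanding $\log(Y_\lambda/u)$ shows that $\lambda\mapsto Y_\lambda$ is given by an invertible observable with coefficients in $\Q((u))$. Its limit is
\begin{gather}
\label{eq:Y}
Y:=u\exp\Bigl(-\sum_{m\ge0}(m+1)\,o_mu^{-m-2}\Bigr)=u-(DF_I)\,u^{-1}+\cdots.
\end{gather}
It lies in $u+tu^{-1}R[u^{-1}][[t]]$. The limit of $Y_{\lambda,j}$ is $Y^j$.

\subsection{The equation for the limit}

For a potential $I$ and $j\ge1$, let $I^{\pm j}$ be the result of substituting $O_m\pm\eps^2\sum_{i=0}^{j-1}(u+i\eps)^m$ for each $O_m$. Put
\begin{gather*}
\partial^{\pm j}I:=\eps^{-2}(I^{\pm j}-I)\in\Obs_R[[u]].
\end{gather*}
This series has no constant term. If $\rho$ arises from $\lambda$ by adding or removing a $j$-ribbon, then
\begin{gather}
\label{eq:shift}
\eps^{-2}\bigl(I(\rho)-I(\lambda)\bigr)=(\partial^{\pm j}I)(\lambda)\big|_{u=\eps c_0}.
\end{gather}
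We denote the limit of $\sum_mu^m\,\partial I/\partial O_m$ by $\nabla I\in R[[u,t]]$. The limit of $\partial^{\pm j}I$ is then $\pm j\nabla I$. For a summand $J$ of $I$ we define $\nabla J$ in the same way, still taking the limit with respect to $I$.

\begin{prop}
\label{prop:loop}
We have $Y=u-t\,[e^{\nabla I}/Y]_-$.
\end{prop}

\begin{proof}
Let $f\in\Q[u]$. In the following sums $\rho$ arises from $\lambda$ by adding a box of content $c$. By Lemma~\ref{lem:ribbon} with $j=1$ and by~\eqref{eq:shift},
\begin{align*}
\sum_\rho w_I(\rho)\Res fY_\rho
&=-\eps^2\sum_{\lambda,\rho}w_I(\rho)\frac{H_\rho}{H_\lambda}f(\eps c)\\
&=-t\sum_{\lambda,\rho}w_I(\lambda)\frac{H_\lambda}{H_\rho}\bigl(fe^{(\partial^{+1}I)(\lambda)}\bigr)(\eps c)\\
&=-t\sum_\lambda w_I(\lambda)\Res fe^{(\partial^{+1}I)(\lambda)}/Y_\lambda.
\end{align*}
Divide by $Z_I$ and apply Proposition~\ref{prop:factor}. We get $\Res f\cdot(Y+te^{\nabla I}/Y)=0$ for all $f$. Since $[Y]_-=Y-u$, this is the claim.
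\end{proof}

\subsection{Two examples of potentials}

\begin{lem}
\label{lem:hookpot}
Let $\psi\in uR[[u]]$ be even and $\beta\in\Q$. There is a potential $I_{\psi,\beta}$ with values $\eps^2\sum_\square(\psi(\eps h)+\beta\eps c)$. For the limit with respect to any potential,
\begin{gather*}
\nabla I_{\psi,\beta}=\beta u+\psi*(Y'/Y).
\end{gather*}
\end{lem}

\begin{proof}
The second summand is the value of $\beta O_1$. For the first, replace $\theta^m$ by $\psi(\eps m)$ in~\eqref{eq:hooks}. This gives
\begin{gather*}
\eps^2\sum_\square\psi(\eps h)=\eps^2\sum_\square\psi(\eps c)+\frac{\eps^4}{2}\sum_{\square,\square'}\psi_\eps(\eps c-\eps c'),
\end{gather*}
where $\psi_\eps(u):=\eps^{-2}(\psi(u+\eps)-2\psi(u)+\psi(u-\eps))$. The right hand side is an observable whose terms have weight at least four.

Let $o$ be the linear form with $o(w^m)=o_m$. Since $\psi_\eps\equiv\psi''$ modulo $\eps$, we get $\nabla I_{\psi,0}=\psi(u)+o(\psi''(u-w))$. On the other hand,~\eqref{eq:Y} shows that $\Res fY'/Y=f(0)+o(f'')$ for every power series $f$.
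\end{proof}

For the second example, let $R$ contain indeterminates $p_2,p_3,\dots$, and put $p_1:=1$. Set
\begin{gather*}
\sigma_\lambda:=\eps^{|\lambda|}H_\lambda\,s_\lambda\bigl(p_j/(j\eps)\bigr).
\end{gather*}
This is a polynomial in the elements $\eps^{j-1}p_j$, $j\ge2$, with constant term one. The first assertion of the next lemma is a form of P.~\'Sniady's approximate factorisation of characters~\cite{sniady}. The second is a formal analogue of A.~Matytsin's description of large characters~\cite{matytsin}.

\begin{lem}
\label{lem:schurpot}
There is a potential $J$ with $\sigma_\lambda=\exp(J(\lambda)/\eps^2)$ for all $\lambda$. For the limit with respect to any potential,
\begin{gather*}
\Res\,(e^{\nabla J}/Y)^j=p_j\qquad(j\ge1).
\end{gather*}
\end{lem}

\begin{proof}
By the Murnaghan--Nakayama rule, multiplication by the $j$-th power sum adds $j$-ribbons with their signs, and its adjoint removes them. In terms of the $\sigma_\lambda$ this reads
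\begin{align}
\label{eq:add}
p_j&=j\eps^{1-j}\sum_{\rho\supset\lambda}\sgn\cdot\frac{H_\lambda\sigma_\rho}{H_\rho\sigma_\lambda}&&(j\ge1),\\
\label{eq:remove}
j^3\frac{\partial}{\partial p_j}\eps^2\log\sigma_\lambda&=j\eps^{j+1}\sum_{\rho\subset\lambda}\sgn\cdot\frac{H_\lambda\sigma_\rho}{H_\rho\sigma_\lambda}&&(j\ge2).
\end{align}

Give $p_j$ the degree $j-1$. We show by induction that the part of degree $d$ of $\eps^2\log\sigma_\lambda$ is the value of an observable of weight $d+2$. For $d=0$ this part vanishes. Suppose that the claim holds up to degree $d$, and let $J_d$ be the sum of the observables obtained. By~\eqref{eq:shift} and Lemma~\ref{lem:ribbon}, the right hand side of~\eqref{eq:remove} agrees up to degree $d$ with
\begin{gather*}
-\Res\,e^{(\partial^{-j}J_d)(\lambda)}\,Y_{\lambda,j},
\end{gather*}
which is the value of an observable. The part of degree $d+1$ of $\eps^2\log\sigma_\lambda$ is recovered by Euler's formula from its partial derivatives, and these have degree at most $d$. So it is the value of an observable, too. As it is a multiple of $\eps^{d+3}$, we may discard all terms of other weights. This constructs $J$.

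Now~\eqref{eq:add} and Lemma~\ref{lem:ribbon} give $p_j=\Res\,e^{(\partial^{+j}J)(\lambda)}/Y_{\lambda,j}$ for every $\lambda$. Taking the limit proves the second assertion.
\end{proof}

\section{Calculation for the character varieties}

\subsection{Proof of the main theorem}

Fix $k\ge1$. Let $R$ be the polynomial ring over $\Q$ in the $p_j^{(i)}$ with $1\le i\le k$ and $j\ge2$.

\begin{thm}
\label{thm:main}
Put $p_1^{(i)}:=1$. There are unique series
\begin{gather*}
Y\in u+tu^{-1}R[u^{-1}][[t]],\qquad E_1,\dots,E_k\in R[[u,t]]
\end{gather*}
such that, with $G:=\exp\bigl(-u/2+(\log S)*(Y'/Y)\bigr)$,
\begin{align}
\label{eq:sysA}
Y&=u-t\,\bigl[E_1\cdots E_k\,G^{k-2}/Y\bigr]_-,\\
\label{eq:sysB}
\Res\,(E_i/Y)^j&=p_j^{(i)}\qquad(1\le i\le k,\ j\ge1).
\end{align}
For each $n\ge1$ there is a unique function $F_n$, symmetric and homogeneous of degree $n$ in each alphabet $X_i$, that specialises to $-\frac1n[t^n]\Res Y$ for $p_1^{(1)}=\dots=p_1^{(k)}=1$. For every tuple $\nu$ of partitions of $n$,
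\begin{gather}
\label{eq:chi}
\chi(\M_\nu)=\sum_{d\mid\nu}\frac{\mu(d)}{d^3}\,[X^{\nu/d}]\,F_{n/d},
\end{gather}
where $d$ runs over the common divisors of all parts of $\nu^1,\dots,\nu^k$.
\end{thm}

\begin{proof}
We begin with uniqueness. Modulo $t$, equation~\eqref{eq:sysB} says $[u^{j-1}]E_i^j=p_j^{(i)}$. This determines the coefficients of $E_i(u,0)$ one after the other, beginning with $E_i(0,0)=1$. Suppose that $Y$ and the $E_i$ are known modulo $t^n$. Then~\eqref{eq:sysA} gives $Y$ modulo $t^{n+1}$. The coefficient $E_{i,n}(u)$ of $t^n$ in $E_i$ enters the coefficient of $t^n$ in~\eqref{eq:sysB} only through
\begin{gather*}
j\,[u^{j-1}]\,E_i(u,0)^{j-1}E_{i,n}(u).
\end{gather*}
These expressions are triangular in the coefficients of $E_{i,n}$, so $E_{i,n}$ is determined.

Now put $q=e^{-\eps}$ in Proposition~\ref{prop:hlrv}. We have $1-q^h=q^{h/2}\eps h\,S(\eps h)$ and $\sum(h/2-l)=\sum(c+1)/2$. Therefore $\Omega$ arises from
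\begin{gather*}
\tilde\Omega:=\sum_\lambda\Bigl(\prod_\square e^{-\eps c/2}\,\eps h\,S(\eps h)\Bigr)^{k-2}\prod_{i=1}^ks_\lambda\bigl(p_j^{(i)}/(j\eps)\bigr)
\end{gather*}
by dividing every $p_j^{(i)}$ by $S(j\eps)$.

The term of $\lambda$ is homogeneous of degree $|\lambda|$ in each alphabet. So nothing is lost if we multiply it by $t^{|\lambda|}$ and put $p_1^{(i)}=1$. This turns $\tilde\Omega$ into $Z_I$ with
\begin{gather}
\label{eq:I}
I=I_{\psi,\beta}+J^{(1)}+\dots+J^{(k)},\qquad\psi=(k-2)\log S,\quad\beta=-\frac{k-2}2.
\end{gather}
Here $J^{(i)}$ is the potential of Lemma~\ref{lem:schurpot} for the $i$-th alphabet. Let $Y$ be the limit~\eqref{eq:Y}, and let $E_i:=\exp\nabla J^{(i)}$. Proposition~\ref{prop:loop} and Lemma~\ref{lem:hookpot} give~\eqref{eq:sysA}, and Lemma~\ref{lem:schurpot} gives~\eqref{eq:sysB}.

By Proposition~\ref{prop:factor} and~\eqref{eq:Y}, the series $\eps^2\log\tilde\Omega$ is regular at $\eps=0$, and its value there is $\sum_nF_n$ with $F_n$ as in the statement. Since $S(0)=1$, the same is true of $\eps^2\log\Omega$. In $\Omega^{(d)}$ the variable $\eps$ is replaced by $d\eps$. Hence
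\begin{gather*}
\lim_{q\to1}(1-q)^2\Log\Omega=\sum_{d,n\ge1}\frac{\mu(d)}{d^3}F_n^{(d)}.
\end{gather*}
Taking the coefficient of $X^\nu$ yields~\eqref{eq:chi}.
\end{proof}

\subsection{A closed formula}

Let $\psi=\sum_{m\ge1}a_mu^{2m}$. For $i,j\in\Z$ we define a power series in $\xi$ by
\begin{gather*}
\kappa_{ij}:=(-1)^j\sum_{m\ge1}a_m\binom{2m}{m+\frac{i+j}2}\binom{2m}{m+\frac{i-j}2}\xi^m
\end{gather*}
if $i+j$ is even, and by $\kappa_{ij}:=0$ otherwise. Since $z+z^{-1}-w-w^{-1}=(z-w)(1-z^{-1}w^{-1})$, the binomial theorem shows that, for $x^2=\xi$,
\begin{gather}
\label{eq:kappa}
\psi\bigl(x(z+z^{-1}-w-w^{-1})\bigr)=\sum_{i,j\in\Z}\kappa_{ij}z^iw^j.
\end{gather}
For $i,j\ge0$ we put
\begin{gather*}
T_{ij}:=\sum_{r\ge0}(-1)^r\sum_{i_1,\dots,i_r\ge1}i_1\cdots i_r\;\kappa_{ii_1}\kappa_{i_1i_2}\cdots\kappa_{i_rj},\qquad
W:=\xi\,(1-T_{11}).
\end{gather*}
The term with $r=0$ is $\kappa_{ij}$. Each coefficient of $T_{ij}$ is a finite sum. The series $T_{ij}$ has no constant term, has order at least $(i+j)/2$, and vanishes for odd $i+j$. It satisfies
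\begin{gather}
\label{eq:T}
T_{ij}=\kappa_{ij}-\sum_{r\ge1}r\,\kappa_{ir}T_{rj}.
\end{gather}

\begin{thm}
\label{thm:closed}
For all $n\ge1$,
\begin{gather}
\label{eq:closed}
f_n(\psi,\beta)=\frac1{n^3}\,[\xi^{n-1}]\;\frac{dW}{d\xi}\,\exp\bigl(nT_{00}+n\beta^2W\bigr).
\end{gather}
\end{thm}

\begin{proof}
Let $F:=\sum f_n(\psi,\beta)t^n$. By Proposition~\ref{prop:loop} and Lemma~\ref{lem:hookpot}, we have $DF=-\Res Y$, where $Y$ solves
\begin{gather}
\label{eq:one}
Y=u-t\,[e^{\eta}/Y]_-,\qquad\eta:=\beta u+\psi*(Y'/Y).
\end{gather}
This equation determines $Y$ recursively in the powers of $t$. It therefore suffices to write down one solution.

We regard $\xi$ as a series in $t$ by means of
\begin{gather}
\label{eq:txi}
t=\xi\exp(-T_{00}-\beta^2W),
\end{gather}
and put $b:=\beta W$. Let $y\in u+tR[u^{-1}][[t]]$ be the solution of $y+\xi/y=u-b$, and let $\bar y:=\xi/y$. Then $R((u))[[t]]=R((y))[[\xi]]$. Residues of differentials can be computed in either coordinate. A series contains only negative powers of $u$ if and only if it contains only negative powers of $y$.

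The subring $Q:=R[[y,\bar y]]$ has an involution that exchanges $y$ and $\bar y$. Its ring of invariants is $R[[u,t]]$. In order to use~\eqref{eq:kappa}, we write $y=xz$ and $\bar y=x/z$ with $x^2=\xi$. Set
\begin{gather*}
c_j:=T_{j0}+\beta x(\delta_{j1}-T_{j1}),\qquad Y:=y\exp\Bigl(\sum_{j\ge1}c_jz^{-j}\Bigr)\in Q.
\end{gather*}
Since $xc_1=b$, the series $Y-u$ contains only negative powers of $u$. By~\eqref{eq:kappa},
\begin{gather*}
\eta=\beta b+\beta x(z+z^{-1})+\sum_{i\in\Z}z^i\Bigl(\kappa_{i0}-\sum_{j\ge1}j\kappa_{ij}c_j\Bigr).
\end{gather*}
According to~\eqref{eq:T}, the coefficient of $z^{\pm i}$ in $\eta$ is $c_i$ for $i\ge1$, and the constant coefficient is $\beta^2W+T_{00}$. Together with~\eqref{eq:txi} this gives
\begin{gather}
\label{eq:norm}
Y\bar Y=te^\eta.
\end{gather}
Thus $Y+te^\eta/Y=Y+\bar Y$ lies in $R[[u,t]]$, and $Y$ solves~\eqref{eq:one}.

Next we show that $D^2F=W$. Put $r:=y-\bar y$. At fixed $t$ we have $r\,\partial_u=z\,\partial_z$. At fixed $u$ we have
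\begin{gather*}
r\,Dy/y=-Db-\bar y\,D\xi/\xi\in Q.
\end{gather*}
So $\partial_u$ and $D$ act on $Q[1/r]$, and they commute with the involution. For $V:=DY/Y$ it follows that $rV\in Q$. Moreover $V=-(D^2F)u^{-2}+\cdots$, where the omitted terms have lower degree in $u$. Hence $V=N'$ for a series
\begin{gather*}
N=\sum_{j\ge1}e_jz^{-j}\in Q\qquad\text{with}\qquad xe_1=D^2F.
\end{gather*}
The logarithmic derivative of~\eqref{eq:norm} is $V+\bar V=1+\psi*V'$. Integrating, we find that $N+\bar N-u-\psi*N'$ does not depend on $u$. Its coefficient of $z^i$ gives
\begin{gather*}
e_i=x\delta_{i1}-\sum_{j\ge1}j\kappa_{ij}e_j\qquad(i\ge1).
\end{gather*}
The $\kappa_{ij}$ have no constant terms, so this system has only one solution. By~\eqref{eq:T} it is $e_i=x(\delta_{i1}-T_{i1})$. Thus $D^2F=xe_1=W$.

Consequently $n^2f_n=[t^n]W$, and Lagrange inversion for~\eqref{eq:txi} gives~\eqref{eq:closed}.
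\end{proof}

\begin{cor}
\label{cor:regular}
Let all $k$ classes be regular semisimple. Then $\chi(\M_\nu)=n!^kf_n$, where $f_n$ is given by~\eqref{eq:closed} with
\begin{gather*}
a_m=(k-2)\frac{B_{2m}}{2m\,(2m)!},\qquad\beta=\frac{k-2}2.
\end{gather*}
Equivalently, formula~\eqref{eq:intro} holds. For $n\ge2$ the number $f_n$ is a polynomial in $k$ of degree $2n-2$. It is divisible by $(k-1)(k-2)$, and its leading coefficient is $n^{n-3}/(4^{n-1}n!)$.
\end{cor}

\begin{proof}
Only $d=1$ occurs in~\eqref{eq:chi}, and $[X^\nu]F_n$ is $n!^k$ times the coefficient of $\prod_i(p_1^{(i)})^n$. To find this coefficient, put $p_j^{(i)}=0$ for $j\ge2$. Then $\sigma_\lambda=1$, and~\eqref{eq:I} reduces to $I_{\psi,\beta}$. The sign of $\beta$ does not matter in~\eqref{eq:closed}. This proves the first claim.

The Todd class of $K_n$ is $\prod S(x_i)^{-1}$, so Proposition~\ref{prop:kummer} gives~\eqref{eq:intro}.

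The coefficient of $\xi^j$ in $T_{00}$ or $T_{11}$ has degree at most $j$ in $k$. The term of highest degree in~\eqref{eq:closed} is therefore $n^{-3}(n\beta^2)^{n-1}/(n-1)!$. Finally, genericity forces all solutions to be irreducible, so $\M_\nu$ is empty for $k\le2$ and $n\ge2$.
\end{proof}

\subsection{Lefschetz numbers}

Let $\gamma$ be as in Section~\ref{sec:char}. Its Alexander polynomial, written in two normalisations, is
\begin{gather*}
\Delta_\gamma(u):=e^{-gu}\det\bigl(e^u-\gamma\mid\mathrm H^1(\Sigma)\bigr)=\sum_{j\ge0}C_j\,\bigl(2\sinh(u/2)\bigr)^{2j}.
\end{gather*}
In particular $C_0=\det(1-\gamma)$. If $C_0\ne0$, we set
\begin{gather*}
\psi_\gamma:=\log\frac{\Delta_\gamma}{C_0S^2},\qquad\Phi_n(\gamma):=C_0^n\,f_n(\psi_\gamma,g-1).
\end{gather*}
By~\eqref{eq:closed}, $\Phi_n$ is a polynomial in $g$ and $C_0,\dots,C_{n-1}$, homogeneous of degree $n$ in the $C_j$. This polynomial defines $\Phi_n(\gamma)$ for $C_0=0$ as well.

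\begin{thm}
\label{thm:lefschetz}
For every $\gamma$ and every $n\ge1$,
\begin{gather*}
L_n(\gamma)=\sum_{d\mid n}\frac{\mu(d)}{d^3}\,\Phi_{n/d}(\gamma^d).
\end{gather*}
If $\pm x_1,\dots,\pm x_{n-1}$ are the Chern roots of $K_n$, then
\begin{gather*}
\Phi_n(\gamma)=\frac{(-1)^{n-1}C_0}{n^4}\int_{K_n}\td(K_n)\,e^{(g-1)\delta}\prod_{i=1}^{n-1}\Delta_\gamma(x_i).
\end{gather*}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:lef}, both assertions are identities of Laurent polynomials in $e_1,\dots,e_g$. So we may treat these as indeterminates. As $\mathbb H_n$ is a Laurent polynomial, we can compute $\mathbb H_n(1,1,e)$ along $q=z^{-1}=\exp(\eps)$. There
\begin{gather*}
N_\lambda(x)=\prod_\square q^{a-l}\,(q^h+q^{-h}-x-x^{-1}).
\end{gather*}
The sum over partitions in~\eqref{eq:mellit} thus becomes
\begin{gather*}
\sum_\lambda t^{|\lambda|}\prod_\square\frac{\exp((g-1)\eps c)\,\Delta_\gamma(\eps h)}{(\eps h)^2S(\eps h)^2}=Z_{\psi_\gamma,(g-1)u}(C_0t).
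\end{gather*}
Its logarithm, multiplied by $\eps^2$, has the value $\sum\Phi_n(\gamma)t^n$ at $\eps=0$. Raising all variables to the power $d$ replaces $\eps$ by $d\eps$ and $\gamma$ by $\gamma^d$. Since $(q-1)(1-z)=\eps^2S(\eps)^2$, the first formula follows. The second one is Proposition~\ref{prop:kummer}.
\end{proof}

\begin{rmk}
Without the factor $e^{(g-1)\delta}$, the last integral has the form that N.~Habegger and G.~Thompson~\cite{ht} found for the Rozansky--Witten invariant of a three-manifold with first Betti number one.
\end{rmk}

\subsection{Some explicit calculations}

We write $m:=k-2$. The first two steps of the recursion in Theorem~\ref{thm:main} give, for $p_1^{(i)}=1$,
\begin{gather*}
F_1=1,\qquad F_2=\frac18\sum_{i<i'}p_2^{(i)}p_2^{(i')}-\frac m8\sum_ip_2^{(i)}+\frac{m(m+1)}{16}.
\end{gather*}

To evaluate~\eqref{eq:closed} it is convenient to expand $W$ in the variable $s:=\xi\exp(-T_{00})$. Then
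\begin{gather*}
f_n=n^{-3}\,[s^{n-1}]\,\frac{dW}{ds}\exp(n\beta^2W),
\end{gather*}
and one finds
\begin{multline*}
W=s+6a_1s^2+(60a_2+42a_1^2)s^3+\bigl(700a_3+1040a_1a_2+\tfrac{944}3a_1^3\bigr)s^4\\
+(8820a_4+14700a_1a_3+5940a_2^2+13200a_1^2a_2+2450a_1^4)s^5+\cdots.
\end{multline*}
For regular semisimple classes this gives $\chi(\M_\nu)=n!^k\,m(m+1)P_n(m)/r_n$, with the following values.
\begin{center}
\begin{tabular}{r|l|r|r}
$n$ & $P_n(m)$ & $r_n$ & $\chi$ for $k=3$\\
\hline\hline
2 & $1$ & 16 & 1\\
3 & $9m^2+9m-2$ & 864 & 8\\
4 & $108m^4+216m^3+54m^2-49m+10$ & 41472 & 226\\
5 & $16875m^6+50625m^5+37125m^4$ & 20736000 & 15524\\
 & $\quad{}-8125m^3-6750m^2+4150m-756$ & &
\end{tabular}
\end{center}
For $n=2$ and $k=4$ we recover the Euler characteristic $6$ of Fricke's surface.

For a closed surface put $\beta:=g-1$. Theorem~\ref{thm:lefschetz} gives $L_1(\gamma)=C_0$ and
\begin{align*}
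L_2(\gamma)&=\frac32C_0C_1+\frac{2\beta^2-1}8C_0^2-\frac18\det(1-\gamma^2),\\
L_3(\gamma)&=\frac{20}3C_0^2C_2+\frac43C_0C_1^2+\frac{18\beta^2-2}9C_0^2C_1\\
&\qquad+\frac{9\beta^4-9\beta^2+2}{54}C_0^3-\frac1{27}\det(1-\gamma^3).
\end{align*}
In genus two, for example, the first formula reduces to $L_2(\gamma)=(6-2\tr\gamma)\det(1-\gamma)$.

\end{document}
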